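# Integral Geometry and Holography at Finite Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In AdS₃/CFT₂ the Crofton formula turns bulk lengths into volumes in kinematic space. It requires exact entanglement entropies and a bulk whose geodesics are all minimal. We determine what survives when the entropies are approximate and the interior obeys only a lower bound on its energy density. Suppose that a time-symmetric slice agrees near the cutoff with a smooth convex disc without conjugate points, and that their entropies differ by at most $\delta\ll c$. We prove that the kinematic volumes of the disc give every distance on the slice with error $O\big(G_N\,\delta\log^2(c/\delta)\big)$, and that this rate is optimal. The slice may have conjugate points and arbitrarily concentrated matter. In geometric terms, we find the sharp modulus of stability for interior distances in two-dimensional boundary rigidity under a lower curvature bound.

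## 1 Introduction

Entanglement measures geometry only to leading order. The Ryu–Takayanagi proposal [1] relates the entropy of an interval to the distance between its endpoints, $S=d/4G_N$, and quantum corrections [2] shift $S$ by amounts of order one. A claim that entropies encode the bulk should therefore come with a resolution.

Czech, Lamprou, McCandlish and Sully [3], building on [4], made the encoding explicit. The space of oriented geodesics, or *kinematic space*, carries the measure $\omega=\partial_u\partial_v d(u,v)\,du\,dv$. This is $4G_N$ times a conditional mutual information, and

$$|\gamma|=\frac14\int n_\gamma\,\omega,\qquad d(A,B)=\frac14\int_{\tilde p_A\triangle\tilde p_B}\omega. \tag{1.1}$$

Here $|\gamma|$ is the length of a curve and $n_\gamma$ counts intersections with it. The region $\tilde p_A\triangle\tilde p_B$ lies between the *point-curves* of $A$ and $B$, the families of geodesics through these points. The formulas hold on a *simple* disc: one with strictly convex boundary, no trapped geodesics and no conjugate points.

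Approximate data raise two difficulties. The measure $\omega$ involves two derivatives of the entropy, so small errors can change it greatly. Nor can approximate data certify simplicity, since a light point particle creates conjugate points while barely changing any entropy.

Reconstruction from exact data is the boundary rigidity problem [5, 6]. Pestov and Uhlmann solved it for simple surfaces [7]. Stefanov recently showed that scattering data determine every non-trapping surface with strictly convex boundary, even with conjugate points [8].

Two results on inexact data are closest to ours. Stefanov and Uhlmann [9] showed that a uniform error $\epsilon$ in the boundary distances changes the metric by $O(\epsilon^\mu)$ in $C^2$, for any $\mu<1$. They assume that both metrics are simple, close to each other, and bounded in $C^k$ for a large $k$ that depends on $\mu$. Ivanov [10] proved Gromov–Hausdorff stability without derivative bounds, but for Euclidean domains, without a rate, and with either $C^1$ data or volume hypotheses. In holography, noisy entropies have been treated statistically [11].

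We find the optimal rate around every simple disc. Apart from a known layer near the boundary, the unknown metric is constrained only by a lower curvature bound.

### 1.1 Two logarithms on the Euclidean plane

To first order, a Weyl factor $e^{2F}$ changes a distance by the integral of $F$ over a segment. Boundary data see only complete lines. How much larger than all line integrals can a segment integral be?

For small $\sigma$, let $F_\sigma(x,y)=P(x)Q(y)$ with the following smooth factors.

- $P$ is odd and supported in $\sigma\le|x|\le1$. It satisfies $0\le xP\le1$ and equals $1/x$ for $2\sigma\le|x|\le\frac12$.
- $Q\ge0$ is a 1-Lipschitz function of $\log|y|$. It vanishes for $|y|\ge\sigma$ and equals $\frac12\log(1/\sigma)$ for $|y|\le\sigma^2$.

We can arrange $\|F_\sigma\|_{C^n}=O(\sigma^{-2n-2})$. On a line $y=s+px$ with $|p|\le1$,

$$\Big|\int F_\sigma\,dx\Big|\le\int_0^\infty\bigg|\log\Big|\frac{s+px}{s-px}\Big|\bigg|\,\frac{dx}{x}\le\frac{\pi^2}{2}.$$

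On a steeper line, or any part of one, the integral is at most $\sqrt2\,\|P\|_\infty\|Q\|_{L^1}=O(1)$. All line integrals are thus bounded, and yet

$$\int_0^\infty F_\sigma(x,0)\,dx\ \ge\ \tfrac12\log\tfrac1\sigma\,\log\tfrac1{4\sigma}. \tag{1.2}$$

We will show that nothing worse happens in the nonlinear problem.

### 1.2 A preview of the result

Set the AdS radius to one, so that $c=3/(2G_N)$. On a time-symmetric slice the Gauss curvature is $K=-1+8\pi G_NT_{00}$. A lower bound on the energy density is therefore a bound $K\ge-\kappa$, and the weak energy condition gives $\kappa=1$.

Fix a smooth simple disc $(M,g)$, a closed collar of $\partial M$, and $\kappa>0$. Call a smooth metric $g'$ on $M$ **$\epsilon$-admissible** if

$$g'=g\ \text{ on the collar},\qquad K'\ge-\kappa,\qquad |d'-d|\le\epsilon\ \text{ on }\partial M\times\partial M .$$

Primed quantities refer to $g'$. An entropy error $\delta$ corresponds to $\epsilon=6\delta/c$. Write $\ell=\log(1/\epsilon)$. A curve is *$\Lambda$-regular* if its $g$-length in each ball of radius $r$ is at most $\Lambda r$.

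**Theorem.** *There are $C,\epsilon_0>0$, depending only on $g$, the collar and $\kappa$, with the following property. For $\epsilon\le\epsilon_0$ and every $\epsilon$-admissible $g'$, there is a diffeomorphism $\Psi$ of $M$, fixing $\partial M$ pointwise, such that*

$$\Big|\,d'(\Psi A,\Psi B)-\frac14\int_{\tilde p_A\triangle\tilde p_B}\omega\,\Big|\le C\epsilon\,\ell^2\qquad\text{for all }A,B\in M, \tag{1.3}$$

$$\Big|\,|\Psi\gamma|'-\frac14\int n_\gamma\,\omega\,\Big|\le C\Lambda\,\epsilon^{2/3}\ell^{7/3}\qquad\text{for all }\Lambda\text{-regular }\gamma. \tag{1.4}$$

*The kinematic volumes are those of $g$.*

*The rate in (1.3) is optimal whenever $K\ge-\kappa$, with strict inequality somewhere outside the collar. For every $n$ there are then $\epsilon$-admissible metrics, tending to $g$ in $C^n$, for which no $\Psi$ achieves an error below $\epsilon\ell^2/C_n$.*

Thus any simple geometry that fits the exterior and the entropies supplies point-curves and distances for the true one, whether or not the true one is simple.

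### 1.3 What comes next

Sec. 2 shows that all geodesics of $g'$ are almost minimal, and reduces the problem to a Weyl factor $e^{2f}$. Sec. 3 bounds distances in terms of the X-ray transform of $f$.

The main step is to bound this transform by $C\epsilon$. Linearization does not suffice: a ripple $f=\epsilon\cos(y/\sqrt\epsilon)$ has bounded curvature, and its linear and nonlinear effects on distances are both of order $\epsilon$. In Sec. 4 we overcome this by comparing the Crofton formulas of the two metrics on small balls in kinematic space. This localizes the area arguments of Mukhometov, of Croke, and of Croke, Dairbekov and Sharafutdinov [12–14].

Sec. 5 proves optimality. The appendices recover the conformal structure and work out two technical estimates as solved exercises.

## 2 Geodesics and the energy bound

### 2.1 Conventions and tools

The symbol $\lesssim$ hides constants that depend only on $g$, the collar and $\kappa$. We always take $\epsilon$ small.

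In isothermal coordinates $M$ is the unit disc and $g=e^{2\varphi}|dz|^2$. We thin the collar to $r_0\le|z|\le1$, with $r_0$ so close to $1$ that the discs $D_r=\{|z|\le r\}$, $r_0\le r\le 1$, are simple. Extend $\varphi$ to the plane so that it is constant far out and all circles $|z|=r\ge r_0$ are strictly convex. Put $g'=g$ outside $M$.

A geodesic that crosses one of these circles outward never returns. Replacing the part of a path that lies in $M$ shows that $|d'-d|\le\epsilon$ for all pairs of points outside $M$.

Fix slightly larger simple discs $M\Subset M_1\Subset M_2$. We realize kinematic space $\mathcal K$ as the set of inward unit vectors on $\partial M_1$. Each $k\in\mathcal K$ launches geodesics $\gamma_k$ and $\gamma'_k$ of the two metrics, which we follow across $M_1$. The X-ray transform is $If(k)=\int_{\gamma_k}f\,ds$. The *excess* of a curve is $E(\gamma)=|\gamma|-d(\text{endpoints})$, and $E'$ is defined likewise.

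We use four known tools.

**Comparison** [15]. Let $\gamma$ be a unit speed geodesic of either metric, and $h(t)$ its distance from a point $a$. Let $\alpha(t)$ be the angle between $\dot\gamma(t)$ and any shortest path to $a$. If $T=h(0)$ and $t_0$ lie between fixed positive constants, Toponogov's hinge theorem gives

$$h(T)\lesssim\alpha(0),\qquad \alpha(0)^2\lesssim T+t_0-h(-t_0). \tag{2.1}$$

While $h$ is bounded below, Hessian comparison gives $\ddot h\le C(1-\dot h^2)$ in the sense of distributions. Since $\dot h=-\cos\alpha$,

$$\alpha(t)\le\min\{e^{Ct}\alpha(0),\ \alpha(0)+Ct\}\qquad(t>0). \tag{2.2}$$

**Santaló's formula.** For a non-trapping metric, the Liouville measure on the unit tangent bundle $SM_1$ is $\omega\,ds$. The measure $\omega$ on $\mathcal K$ is the same for $g$ and $g'$, because they agree near $\partial M_1$.

**First integrals** [16, Cor. 1.2]. On a simple disc, every smooth function and every smooth divergence-free symmetric 2-tensor has the form $q=\int w\,v^{\otimes m}d\theta$, with $m=0$ or $2$. Here $w$ is a smooth first integral of the geodesic flow, and $\theta$ is the angle of the unit vector $v$. By the open mapping theorem we may take $\|w\|_\infty\lesssim\|q\|_{C^N}$ for a fixed $N$.

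**Mollification.** Let $\Delta$ be the flat Laplacian, and $f_r$ the radial mollification of $f$ at scale $r$. Then

$$f-f_r=-N_r*\Delta f,\qquad 0\le N_r\le\tfrac1{2\pi}\log^+\tfrac r{|z|},\qquad 0\le N_r-N_s\le\tfrac1{2\pi}\log\tfrac rs\quad(s<r). \tag{2.3}$$

### 2.2 Every geodesic is almost minimal

Let $a(k)$ be the point where the continuation of $\gamma_k$ leaves $M_2$.

**Lemma 1.** *Let $g'$ be $\epsilon$-admissible and $a\in\partial M_2$. Along $\gamma'_k$, the angle with any shortest path to $a$ is $\lesssim|a-a(k)|+\sqrt\epsilon$. The metric $g'$ is non-trapping, and its geodesics in $M_1$ have bounded length and excess $E'\lesssim\epsilon$.*

*Proof.* Extend $\gamma'_k$ backward by $t_0=\frac12d(M_1,\partial M_2)$. This extension is a $g$-geodesic outside $M$, so

$$h(0)+t_0-h(-t_0)\lesssim\epsilon+|a-a(k)|^2 .$$

By (2.1) and (2.2), the angle bound holds for bounded times. For $a=a(k)$ it gives $\dot h=-1+O(\epsilon)$. Since $h(0)$ is bounded and $h\ge2t_0$ on $M_1$, the geodesic exits in bounded time, with excess $O(\epsilon)$.

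The vectors that lie on some $\gamma'_k$ form an open subset of $SM_1$ by strict convexity. This subset is closed by the length bound, so it is everything. ∎

The radii of $M_1$ and $M_2$ played no role, so the excess bound also holds in a neighborhood of $M_2$.

### 2.3 Reduction to a Weyl factor

**Proposition 2.** *For every $\epsilon$-admissible $g'$ there are a diffeomorphism $\Psi$ fixing $\partial M$ and a smooth function $f$, supported in a fixed compact subset of the interior of $M$, with*

$$\Delta f\le C,\qquad |f|\le\epsilon^{1/4},\qquad |\nabla f|\lesssim\epsilon^{-1},\qquad|\Delta f|\lesssim\epsilon^{-2}. \tag{2.4}$$

*Distances in $\Psi^*g'$ and $e^{2f}g$ differ by $O(\epsilon)$. Lengths of $\Lambda$-regular curves differ by $O(\Lambda\epsilon)$.*

The proof is in Appendices A and B and Exercise 1, and uses nothing from the rest of the main text. Until the end of Sec. 4 we replace $g'$ by $e^{2f}g$. This metric is $C\epsilon$-admissible for a thinner collar and a larger $\kappa$, so Lemma 1 still applies.

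### 2.4 Excess controls deflection

Trace a direction $v$ back to $\partial M_1$ with each of the two metrics, and call the results $\Pi v,\Pi'v\in\mathcal K$.

**Lemma 3.** *If $\gamma_k$ meets $M$, then*

$$\int_{\gamma_k}|\Pi'\dot\gamma_k-k|^2ds\lesssim E'(\gamma_k),\qquad\int_{\gamma'_k}|\Pi\dot\gamma'_k-k|^2ds\lesssim E(\gamma'_k),$$

*and $\gamma'_k$ stays within $C\sqrt{E'(\gamma_k)}$ of $\gamma_k$.*

*Proof.* Both excesses are small, by (2.4) and Lemma 1. The two curves begin with a common segment outside $M$, of length at least $4t_1=d(M,\partial M_1)$. The integrands vanish on it. Let $a_1,a_2$ be its points at arclengths $t_1$ and $2t_1$.

Take a point $A$ of $\gamma_k$ beyond this segment. Let $\alpha_i$ be the angle there between $-\dot\gamma_k$ and a $g'$-shortest path to $a_i$. The distance from $a_i$ grows at the rate $\cos\alpha_i$, so

$$\int(1-\cos\alpha_i)\,ds'\le E'(\gamma_k).$$

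By (2.1), the $g'$-geodesic leaving $A$ along $-\dot\gamma_k$ is within $C\alpha_i$ of $a_i$ at time $T_i=d'(A,a_i)$. Also $T_1-T_2=t_1+O(E'(\gamma_k))$. For small $\alpha_i$ the piece between these times lies outside $M$, where a geodesic depends smoothly on its endpoints. Hence $|\Pi'\dot\gamma_k-k|\lesssim\alpha_1+\alpha_2$, and this is trivial for larger angles. The first bound follows. Exchanging the metrics gives the second.

For the last claim, apply (2.1) to $\gamma'_k$ at $a_2$, with target $A$ and $t_0=t_1$. It shows that $\gamma'_k$ is within $C\sqrt{E'(\gamma_k)}$ of $A$ at time $d'(a_2,A)$ after passing $a_2$. These times fill an interval, at the end of which both curves are leaving $M_1$. ∎

## 3 Distances and tubes

Put

$$G=If,\qquad \eta=\epsilon+\|G\|_\infty,\qquad\lambda=\sqrt\eta .$$

Since $\epsilon\le\eta\lesssim\epsilon^{1/4}$, any power of $\ell$ is negligible against any power of $\lambda$.

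### 3.1 Distances between points

**Lemma 4.** *Every $g$-geodesic segment satisfies $|\int_{[A,B]}f\,ds|\lesssim\eta\ell^2$. Moreover $|f|\lesssim\eta^{2/3}\ell^{7/3}$.*

*Proof.* Let $u(v)$ be half the difference between the integrals of $f$ over the backward and forward rays of $v$, and let $X$ generate the geodesic flow. Then $u$ is odd, $Xu=f$ and $|\partial_\theta u|\lesssim1/\epsilon$. Over $\partial M$ we have $|u|\le\eta$.

Let $H$ be the Hilbert transform in $\theta$. The Pestov–Uhlmann commutator formula gives $XHu=Wf$, where $W$ has a smooth kernel on a simple surface [17; see also 18, Sec. 5]. Representing this kernel by first integrals and using Santaló's formula gives $|Wf|\lesssim\eta$.

On a circle, splitting a Fourier series at frequency $N$ gives

$$\|H\psi\|_\infty\lesssim\|\psi\|_\infty\log N+N^{-1/2}\|\partial_\theta\psi\|_{L^2}.$$

Take $N=\epsilon^{-4}$. Then $|Hu|\lesssim\eta\ell$ over $\partial M$, and integrating $XHu=Wf$ extends this bound to all of $SM$. Since $u=-H(Hu)$, a second application gives $|u|\lesssim\eta\ell^2$. This proves the first claim.

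Integrating by parts along a fan of geodesics now gives $|\int f\psi|\lesssim\eta\ell^2\|\psi\|_{W^{1,1}}$. In particular $|f_r|\lesssim\eta\ell^2/r$. Testing $C-\Delta f\ge0$ against a bump function gives

$$\int_{B_r}|\Delta f|\lesssim r^2+\eta\ell^2/r$$

on every ball of radius $r$. Choose $r^3=\eta\ell^2$ in (2.3). The region $|z|<\epsilon^2$ of the kernel is negligible by (2.4), and elsewhere $N_r\lesssim\ell$. Thus $|f|\lesssim r^2\ell$. ∎

In particular $|f|\le\lambda^{5/4}$. Write $\epsilon_1=\epsilon+\lambda^{5/2}$. Expanding $e^f$, we obtain

$$0\le E'(\gamma_k)=G(k)+O(\epsilon_1). \tag{3.1}$$

Using a $g$-segment as a trial path gives $d'\le d+C\eta\ell^2$. For the reverse bound, extend $[A,B]$ to boundary points $a,b$ and use

$$d'(A,B)\ge d'(a,b)-d'(a,A)-d'(B,b).$$

Therefore

$$|d'-d|\lesssim\eta\ell^2\quad\text{on }M\times M. \tag{3.2}$$

### 3.2 Thin tubes

Fix a geodesic $\gamma_{k_0}$ that meets $M$. Use polar coordinates $g=dt^2+J^2dy^2$ centered at its backward endpoint on $\partial M_2$, with $\gamma_{k_0}$ at $y=0$.

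**Lemma 5.** *The function $G$ is $C\lambda$-Lipschitz. For $r\ge\lambda$,*

$$\int_{|y|\le r}|\Delta f|\lesssim r,\qquad\int_{|y|\le r}|\nabla f|^2\lesssim\lambda^{1/2}r. \tag{3.3}$$

*Proof.* In these coordinates,

$$f_{yy}=J^2\Delta_gf-J\,\partial_t(Jf_t)+(\log J)_yf_y . \tag{3.4}$$

Integrate over $y_1\le y\le y_2$, and integrate the last two terms by parts. With $G(y)=\int f\,dt$,

$$G_y(y_2)-G_y(y_1)=\iint J^2\Delta_gf\,dt\,dy+O(\|f\|_\infty)\le C(y_2-y_1+\lambda).$$

Since $|G|\le\lambda^2$, every interval of length $\lambda$ contains a point where $|G_y|\le2\lambda$. Comparing with such points on both sides gives $|G_y|\lesssim\lambda$ everywhere. The same holds when the other endpoint moves, which proves the Lipschitz bound.

The same identity now bounds the integral of the nonnegative function $J^2(C-\Delta_gf)$ over the tube by $Cr$. This gives the first half of (3.3). For a cutoff $\vartheta$ adapted to the tube,

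$$\int\vartheta|\nabla f|^2=-\int\vartheta f\Delta f+\tfrac12\int f^2\Delta\vartheta\lesssim\lambda^{5/4}r+\lambda^{5/2}/r,$$

which gives the second half. ∎

## 4 A localized Crofton formula

We claim that

$$\eta\lesssim\epsilon . \tag{4.1}$$

Granting this, (1.3) and (1.4) follow from (3.2), Lemma 4, Proposition 2 and the formulas (1.1) for $g$.

To verify the claim, let $\rho=R\lambda$, where $R$ will be a large constant. Define

$$m(\rho)=\sup_{\mathcal B}\ \frac1{\eta\rho^2}\int_{\mathcal B}\big(|G(k)|+E(\gamma'_k)\big)\,\omega ,$$

where $\mathcal B$ runs over balls of radius $\rho$ in $\mathcal K$. By covering, $m(\rho')\lesssim m(\rho)$ for $\rho'\ge\rho$. We will show that $m$ is too small for $G$ to reach the size $\eta$, unless $\eta\lesssim\epsilon$.

### 4.1 A linear estimate

In the coordinates of Sec. 3.2, define $x$ and $V$ by $dx=dt/J(t,0)^2$ and $V\,dx=f\,dt$. The linearized geodesic equation becomes $d^2y/dx^2=0$. Nearby geodesics therefore have the form

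$$y=s+px+O(s^2+p^2), \tag{4.2}$$

with $(s,p)$ smooth coordinates on $\mathcal K$. For a smooth function $\Xi$ supported in $|x|\le C$, $|y|\le C\rho$, put

$$\mathcal L(\Xi)=\frac1\eta\iint V\,\partial_y\Xi\,dx\,dy,\qquad\|\Xi\|_\rho^2=\frac1\rho\iint\big(\Xi_x^2+\rho^2\Xi_y^2\big)\,dx\,dy .$$

**Lemma 6.** *For fixed $R\ge2$ and $\epsilon$ small enough,*

$$|\mathcal L(\Xi)|\lesssim\big(\sqrt{R\,m(\rho)}\,\log R+R^{-1}\big)\,\|\Xi\|_\rho, \tag{4.3}$$

*with a constant independent of $R$.*

*Proof.* Normalize $\|\Xi\|_\rho=1$. Measure $y,s,p$ in units of $\rho$, and $V,G$ in units of $\eta$. Then $\Xi$ is supported in a fixed square, with $\|\nabla\Xi\|_{L^2}=1$. Also $|G|\le1$, $|\nabla G|\lesssim R$, and the average of $|G|$ over any ball of radius at least one is $\lesssim m$.

*Step 1.* Suppose that $\Xi=\partial_y\Omega$, with $\Omega$ supported in the square. In this case we prove (4.3) uniformly for $2\le R\le\ell^4$.

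Mollify at the scale $\beta=R^{-6}$. We have $\|\Omega-\Omega_\beta\|_{H^1}\lesssim1$ and

$$\|\Omega-\Omega_\beta\|_\infty^2\lesssim\|\Xi-\Xi_\beta\|_{L^2}\,\|\partial_x(\Xi-\Xi_\beta)\|_{L^2}\lesssim\beta .$$

By (3.4),

$$V_{yy}=R^2\big[c_0\Delta f+\partial_x(c_1f_x)+c_2\cdot\nabla f\big],$$

where the $c_i$ are bounded and the derivatives of $f$ are unscaled. Integrating by parts and using (3.3),

$$|\mathcal L(\Xi-\Xi_\beta)|=\Big|\iint(\Omega-\Omega_\beta)V_{yy}\Big|\lesssim R^2(\beta^{1/2}+\lambda^{1/4})\lesssim R^{-1}.$$

Next let $\mathcal RV(s,p)=\int V(x,s+px)\,dx$ be the flat Radon transform. Plancherel's theorem gives

$$\mathcal L(\Xi_\beta)=\iint\mathcal RV\cdot w\,ds\,dp,\qquad w=\tfrac1{2\pi}|D_s|\partial_s\mathcal R\Xi_\beta=\tfrac1{2\pi}|D_s|\partial_s^2\mathcal R\Omega_\beta .$$

With $r=1+|s|+|p|$, we have $|w|\lesssim\|\Omega_\beta\|_{C^4}\,r^{-4}\lesssim R^{24}r^{-4}$.

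We now replace $\mathcal RV$ by $G$. The region $r\ge\lambda^{-1/2}$ contributes $O(R^{24}\lambda^{1/4})$, because $|V|\lesssim\lambda^{-3/4}$. For smaller $r$, (4.2) displaces each line by $O(\rho^2r^2)$ in unscaled units. By (3.3), the average of $|\nabla f|$ over the relevant tube is $O(\lambda^{1/4})$. The average of $|\mathcal RV-G|$ over the ball of radius $r$ is thus $O(R^2r^2\lambda^{1/4})$.

Summing over dyadic $r$, the replacement costs $O(R^{26}\lambda^{1/4}\ell)$, which is less than $R^{-1}$. Cutting $G$ off smoothly at $r\sim R^{13}$ costs a further $O(R^{-2})$. The remaining integral is bounded in Exercise 2, and (4.3) follows.

*Step 2.* For general $\Xi$ let $\bar\Xi(x)=\int\Xi\,dy$, so that $\|\bar\Xi\|_{H^1}\lesssim1$. Take a bump function $\vartheta$ of unit integral and put $\vartheta_j(y)=2^{-j}\vartheta(2^{-j}y)$. Let $n$ be the largest integer with $2^nR\le\ell^4$, and write

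$$\Xi=(\Xi-\bar\Xi\vartheta_0)+\sum_{j<n}\bar\Xi\,(\vartheta_j-\vartheta_{j+1})+\bar\Xi\vartheta_n .$$

Step 1 applies to the first term. It also applies to the $j$-th summand at the scale $2^j\rho$, where that summand has norm $O(2^{-j})$. The resulting bounds are

$$C\,2^{-j}\big(\sqrt{2^jRm}\,\log(2^jR)+R^{-1}\big),$$

and their sum has the form (4.3).

For the last term, the lines of constant $y$ are geodesics. Lemma 4 and an integration by parts give $|\int V\bar\Xi\,dx|\lesssim\ell^2$. Hence

$$|\mathcal L(\bar\Xi\vartheta_n)|\lesssim2^{-n}\ell^2\lesssim R\,\ell^{-2}\le R^{-1}. \qquad ∎$$

### 4.2 Comparing two bundles of geodesics

Return to unscaled units. Let $\mathcal B$ have center $k_0$ and radius $\rho$. We may assume that one of its geodesics meets the support of $f$, since otherwise it contributes nothing to $m$. By Lemma 3 and (3.1), both $\gamma_k$ and $\gamma'_k$ lie in the tube $|y|\le C\rho$ for all $k\in2\mathcal B$.

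Lemma 1 and the boundary data give

$$\int_{\gamma'_k}(e^f-1)\,ds=|\gamma'_k|'-|\gamma'_k|\le C\epsilon-E(\gamma'_k).$$

On this curve $ds\ge dt$ and $\int(ds-dt)=E(\gamma'_k)+O(\rho^2)$. Since $|f|\le\lambda^{5/4}$,

$$\int_{\gamma'_k}f\,dt\le C\epsilon_1-\tfrac12E(\gamma'_k).$$

Similarly, (3.1) gives $\int_{\gamma_k}f\,dt\ge|G(k)|-C\epsilon_1$. Subtracting,

$$|G(k)|+\tfrac12E(\gamma'_k)\le C\epsilon_1+\int_{\gamma_k}f\,dt-\int_{\gamma'_k}f\,dt . \tag{4.4}$$

Choose $0\le\chi\le1$ equal to one on $\mathcal B$, supported in $2\mathcal B$, with $|\nabla\chi|\lesssim1/\rho$. The two bundles of geodesics, weighted by $\chi\omega$, have currents

$$j=\int\chi(\Pi v)\,v\,d\theta,\qquad j'=e^f\int\chi(\Pi'v)\,v\,d\theta .$$

This is Santaló's formula for the two metrics, with $v$ running over $g$-unit vectors.

Both currents are divergence-free for $g$ and supported in the tube, and they agree near its entrance. So $j-j'$ has a stream function $\Xi$ that vanishes on both sides of the tube. We cut $\Xi$ off in $x$ near the two ends, outside $M$. By the Poincaré inequality in $y$, this increases its norm by at most a bounded factor. Integrating (4.4) against $\chi\omega$ gives

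$$\int_{\mathcal B}\big(|G|+E(\gamma'_k)\big)\,\omega\lesssim\epsilon_1\rho^2+\eta\,|\mathcal L(\Xi)|. \tag{4.5}$$

It remains to bound $\Xi$. Put $\psi(v)=|\Pi v-\Pi'v|$. Let $\Theta$ be the set of directions for which $\Pi v$ or $\Pi'v$ lies in $2\mathcal B$. By Lemma 1 with $a=a(k_0)$, the set $\Theta$ has angular measure $O(\rho)$ over each point. On $\Theta$,

$$|\chi(\Pi v)-\chi(\Pi'v)|\lesssim\min(1,\psi/\rho),\qquad|dy(v)|\lesssim|\Pi v-k_0|\lesssim\rho+\psi .$$

Since $|\Xi_y|\lesssim|j-j'|$ and $|\Xi_x|\lesssim|dy(j-j')|$, it follows that

$$|\Xi_x|+\rho|\Xi_y|\lesssim\int_\Theta\psi\,d\theta+\rho^2|f| .$$

Apply Cauchy–Schwarz in $\theta$, then Santaló's formula for each metric, then Lemma 3 and (3.1):

$$\|\Xi\|_\rho^2\lesssim\int_{2\mathcal B}\big(E'(\gamma_k)+E(\gamma'_k)\big)\,\omega+\epsilon_1\rho^2\lesssim\eta\rho^2\,\bar m,\qquad\bar m=m+\frac{\epsilon_1}{\eta}. \tag{4.6}$$

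### 4.3 Closing the estimate

Insert (4.3) and (4.6) into (4.5), take the supremum over $\mathcal B$, and use $\sqrt\eta/\rho=1/R$:

$$\bar m\lesssim\frac{\epsilon_1}\eta+\frac{\log R}{\sqrt R}\,\bar m+R^{-2}\sqrt{\bar m}.$$

For large $R$ this implies $\bar m\lesssim\epsilon_1/\eta+R^{-4}$.

If $\|G\|_\infty\le\epsilon$, then (4.1) already holds. Otherwise $|G|\ge\eta/2$ somewhere. By Lemma 5, $|G|\ge\eta/4$ on a ball of radius $\lambda/C$, so $m\gtrsim R^{-2}$. Hence

$$R^{-2}\lesssim\epsilon_1/\eta+R^{-4}.$$

Fixing $R$ large gives $\eta\lesssim\epsilon_1=\epsilon+\eta^{5/4}$. As $\eta$ is small, this proves (4.1), and with it (1.3) and (1.4). ∎

## 5 Canonical example: a geometry that saturates the bound

Choose a point $o$ outside the collar with $K(o)>-\kappa$, and fix $n\ge2$. Constants in this section may depend on $n$. In normal coordinates at $o$, set

$$f=\epsilon\,\sigma^{-4}F_\sigma(x/\sigma^4,\,y/\sigma^4),\qquad\sigma=\epsilon^{1/(18n+18)},\qquad g'=e^{2f}g .$$

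Then $\|f\|_{C^n}\lesssim\epsilon\sigma^{-6n-6}=\epsilon^{2/3}$, so $K'\ge-\kappa$ for small $\epsilon$.

A $g'$-shortest path has geodesic curvature $O(\epsilon^{2/3})$ with respect to $g$. By simplicity, it is $O(\epsilon^{2/3})$-close in $C^1$ to the $g$-segment with the same endpoints. Thus

$$d'(A,B)=d(A,B)+\int_{[A,B]}f\,ds+O(\epsilon^{4/3}).$$

After magnification by $\sigma^{-4}$, geodesics near $o$ are straight up to $O(\sigma^4)$, while $\|F_\sigma\|_{C^1}\lesssim\sigma^{-4}$. The estimates of Sec. 1.1 therefore carry over with $O(1)$ errors. In particular $|d'-d|\lesssim\epsilon$ on the boundary, and dividing $f$ by a constant makes $g'$ $\epsilon$-admissible.

Let $a_0$ be the boundary point reached from $o$ along the positive $x$-axis. Let $a_\pm$ be those reached in the directions $(1,\pm1)$. By (1.2) and the bound for steep lines,

$$d'(o,a_0)-d(o,a_0)\gtrsim\epsilon\ell^2,\qquad d'(o,a_\pm)-d(o,a_\pm)=O(\epsilon). \tag{5.1}$$

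Suppose that some $\Psi$ achieves an error $e\le\epsilon\ell^2$ in (1.3), and let $A=\Psi^{-1}o$. Then $|d(A,a)-d'(o,a)|\le e$ for all $a\in\partial M$. On a simple disc $d(A,o)=\max_a|d(A,a)-d(o,a)|$, so $A$ is near $o$.

The functions $d(\cdot,a_\pm)$ are coordinates near $o$, so the second part of (5.1) gives $d(A,o)\lesssim e+\epsilon$. The first part then gives

$$\epsilon\ell^2\lesssim e+d(A,o)\lesssim e+\epsilon .$$

Hence $e\gtrsim\epsilon\ell^2$, which completes the proof of the Theorem. ∎

## 6 Discussion

**The resolution of kinematic space.** With entropy errors of order one, bulk distances are determined to within $G_N\log^2c$, and in general no better. Kinematic space therefore resolves the bulk far below the AdS scale, as anticipated in [3]. It misses the Planck scale by two logarithms, one for each Hilbert transform in Lemma 4. By Sec. 5, no bound on finitely many derivatives of the metric removes them.

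**The role of the energy bound.** Some such hypothesis is necessary. Replacing a disc of radius $\epsilon$ by a long thin capped cylinder changes boundary distances by $O(\epsilon)$ and interior distances arbitrarily [10]. The neck of that cylinder needs a large negative energy density. No upper bound on the energy density is required.

**What is not proved.** The reference geometry must be simple, the slice must be a disc, and the two metrics must agree on a collar. The last assumption is not made in [9, 10]. The constants depend on the cutoff, and $\epsilon_0$ comes from a compactness argument. We do not claim that (1.4) is sharp. Quantum corrections enter only as bounded errors in the entropies of a classical slice.

## A The conformal structure in the limit

Let $\Phi$ be the isothermal coordinate of $g'$ on the plane, normalized by

$$\Phi(z)=z+\xi(z),\qquad\xi=\sum_{j\ge1}b_jz^{-j}\qquad(|z|>r_0).$$

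The area theorem gives $|b_j|\le r_0^{j+1}$. We show that each $b_j\to0$ along any sequence of $\epsilon_n$-admissible metrics $g_n$ with $\epsilon_n\to0$. It suffices to do so along a subsequence. The argument adapts those of [7, 12] to a limit of low regularity.

### A.1 Angles

For $a\in\partial M_2$ let $\tau_a=d_n(a,\cdot)$. For $x\in M_1$, let $\angle_x(a,b)$ be the oriented angle between shortest paths from $x$ to $a$ and to $b$. We claim that, uniformly in all choices,

$$C^{-1}|a-b|\le|\angle_x(a,b)|\le C|a-b|+o(1), \tag{A.1}$$

$$|\angle_x(a,b)-\angle_y(a,b)|\le Cd_n(x,y)+o(1). \tag{A.2}$$

The lower bound in (A.1) follows from (2.1), because geodesics from $M_1$ cross $\partial M_2$ uniformly transversally. For the upper bound, the path to $a$ lies along some $\gamma'_k$. Lemma 1 and the lower bound give $|a-a(k)|=o(1)$. Now apply Lemma 1 to $b$. That lemma also shows that every direction at $x$ is within $o(1)$ of a direction to some point of $\partial M_2$.

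For (A.2), follow a shortest path $\gamma$ from $x$ to $y$, and let $\alpha_a(t)$ be its angle with the direction to $a$. By (2.2), $\alpha_a(t)\le\alpha_a(0)+Ct$.

Choose $\bar a$ opposite to $a$ at $x$, up to $o(1)$. By (2.1) and the excess bound, the function $\tau_a+\tau_{\bar a}-d_n(a,\bar a)$ is $o(1)$ at $x$. By Hessian comparison it is at most $Ct^2+o(1)$ at $\gamma(t)$. The second part of (2.1) then shows that the two directions at $\gamma(t)$ make an angle of at least $\pi-Ct-o(1)$. Hence

$$\alpha_a(t)\ge\pi-Ct-o(1)-\alpha_{\bar a}(t)\ge\alpha_a(0)-C't-o(1).$$

These two bounds hold on every subarc. By (A.1) with $a=b$, the oriented angle can change sign only within $o(1)$ of $0$ or $\pi$. It therefore obeys the same kind of bound, and subtracting the angles for $a$ and $b$ gives (A.2).

### A.2 The limit geometry

Fix nearby points $a_1,a_2\in\partial M_2$ such that $\mathcal T=(d(a_1,\cdot),d(a_2,\cdot))$ embeds $M_1$ in $\mathbb R^2$. This is possible because, after a linear change, $\mathcal T$ tends to a polar coordinate system as $a_2\to a_1$.

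Put $\mathcal T_n=(\tau_{a_1},\tau_{a_2})$. By (A.1) and the Lipschitz inverse function theorem [19], these maps are locally bi-Lipschitz with uniform constants. They converge to $\mathcal T$ outside $M$. A degree count shows that $\mathcal T_n^{-1}\mathcal T$ is a well-defined embedding of a fixed disc between $M$ and $M_1$. It tends to the identity outside $M$. We pull $g_n$, $\tau_a$ and $\Phi_n$ back by it.

In the chart $\mathcal T_n$, the inverse metric has diagonal entries $1$ and off-diagonal entries $\cos\angle_x(a_1,a_2)$. By (A.1), (A.2) and Arzelà–Ascoli, a subsequence has the following properties.

- The metrics converge uniformly to a Lipschitz metric $g_\infty$.
- The angles $\angle_x(a_1,a)$ converge to a function $\phi(x,a)$. It is Lipschitz in $x$ and a uniformly bi-Lipschitz circle homeomorphism in $a$.
- The distance functions converge to limits, still called $\tau_a$. They satisfy $d\tau_a=\cos\phi\,e^1+\sin\phi\,e^2$ in a Lipschitz orthonormal coframe.

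Outside $M$ we have $\tau_a=d(a,\cdot)$, and hence $g_\infty=g$.

### A.3 A holomorphic coordinate

Both $(x,a)$ and $(x,\phi)$ are Lipschitz coordinates on the unit tangent bundle of $g_\infty$. Let $X$ be the derivative along $\nabla\tau_a$ at fixed $a$. From $d(d\tau_a)=0$ we get

$$X=\cos\phi\,e_1+\sin\phi\,e_2-\big(\cos\phi\,{*de^1}+\sin\phi\,{*de^2}\big)\partial_\phi .$$

So $X$ shifts Fourier modes in $\phi$ by $\pm1$, and changes sign under $\phi\to\phi+\pi$. In particular it annihilates both $a(x,\phi)$ and $\bar a=a(x,\phi+\pi)$.

For $g$, take an even smooth first integral on $SM_2$ whose zero mode is $z$. Since $\bar\partial z=0$, it remains a first integral after its negative modes are deleted. Write the result as a symmetric function $w(a,\bar a)$ of the endpoints of the geodesic.

Evaluate $w(a,\bar a)$ in the limit geometry. It is an even Lipschitz function annihilated by $X$. Let $Z$ be its zero mode and $U$ the sum of its negative modes. Outside $M$ we have $Z=z$ and $U=0$. Also $U\in H^1$, and comparing modes gives

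$$XU=-\beta(\nabla\tau_a),\qquad\beta=\bar\partial_\infty Z .$$

Put $U_a(x)=U(x,\phi(x,a))$. The last equation says that

$$dU_a+\beta=q_a\,{*d\tau_a}$$

for some $q\in L^2(dx\,da)$. We treat real and imaginary parts separately. By Stokes' theorem,

$$\int(dU_a+\beta)\wedge(dU_{a+s}+\beta)=\int\beta\wedge(dU_{a+s}-dU_a).$$

The right side integrates to zero over $a$. Therefore

$$\iint q_a\,q_{a+s}\,\frac{\sin\big(\phi(x,a+s)-\phi(x,a)\big)}{s}\,d\mathrm{vol}\,da=0 .$$

As $s\to0$, the quotient converges boundedly almost everywhere, and $q_{a+s}\to q_a$ in $L^2$. So $\iint q_a^2\,\partial_a\phi=0$. Since $\partial_a\phi$ has a fixed sign and is bounded away from zero, $q=0$.

Thus $dU_a=-\beta$, and $U_a$ is independent of $a$. As $U$ has no zero mode, $U=0$ and $\beta=0$. That is, $Z$ is holomorphic for $g_\infty$.

Finally, integrate over a circle just outside $M$:

$$2\pi i\,b_j=\oint\Phi_nZ^{j-1}dZ+o(1)=\int Z^{j-1}\,d\Phi_n\wedge\bar\partial_nZ+o(1).$$

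The norm $\|d\Phi_n\|_{L^2}$ is bounded, because $\Phi_n$ is conformal and injective with bounded image. Also $\bar\partial_nZ\to0$ uniformly. Hence $b_j\to0$. ∎

## B The conformal structure at finite error

We now show that $\xi=O(\epsilon)$ near $\partial M$. Put $\mu(r)=\max_{|z|=r}|\xi|$. Choose $r_0<r_1<r_2<r_3<1$, with $r_1$ so close to $1$ that the three circles theorem gives

$$\mu:=\mu(r_1)\lesssim\mu(r_3)^{2/3}. \tag{B.1}$$

By Appendix A and the bound $|b_j|\le r_0^{j+1}$, $\mu$ is small when $\epsilon$ is small.

Let $\vartheta$ rise from $0$ to $1$ inside $r_1<|z|<r_2$. Put

$$\Psi=\Phi^{-1}\circ(z+\vartheta\xi),\qquad\hat g=\Psi^*g',\qquad h=\hat g-g .$$

The tensor $h$ is supported in $D_{r_2}$ and is a multiple of $g$ on $D_{r_1}$. On the annulus between them,

$$h=O(\mu),\qquad h_{\bar z\bar z}=e^{2\varphi}\,\xi\,\partial_{\bar z}\vartheta+O(\mu^2). \tag{B.2}$$

We use the positivity argument of [14] in both directions. A $g$-unit vector has $\hat g$-length at most $1+\frac12h(v,v)$. The boundary data therefore imply

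$$Ih:=\int_{\gamma_k}h(\dot\gamma_k,\dot\gamma_k)\,ds\ge-2\epsilon .$$

By Lemma 1 the same reasoning applies with the metrics exchanged. Santaló's formula for $\hat g$ then gives

$$\int\operatorname{tr}_{\hat g}(g-\hat g)\,d\mathrm{vol}_{\hat g}\ge-C\epsilon .$$

If $\lambda_1^2,\lambda_2^2$ are the eigenvalues of $\hat g$ relative to $g$, then

$$\operatorname{tr}_gh\;d\mathrm{vol}_g+\operatorname{tr}_{\hat g}(g-\hat g)\,d\mathrm{vol}_{\hat g}=(\lambda_1-\lambda_2)^2\Big(1+\frac1{\lambda_1\lambda_2}\Big)d\mathrm{vol}_g=O(\mu^2)\,d\mathrm{vol}_g .$$

So $\int Ih\,\omega=\pi\int\operatorname{tr}_gh\le C(\epsilon+\mu^2)$. With the pointwise lower bound on $Ih$, this yields

$$\|Ih\|_{L^1}\lesssim\epsilon+\mu^2 .$$

The tensor $q=z^{j-1}dz^2$ is trace-free and divergence-free. By (B.2), its pairing with $h$ is $4\pi b_j+O(r_2^j\mu^2)$. Representing $q$ by a first integral on $D_{r_2}$ bounds the same pairing by $Cj^Nr_2^j\|Ih\|_{L^1}$. Hence $|b_j|\lesssim j^Nr_2^j(\epsilon+\mu^2)$. Summing the series and using (B.1),

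$$\mu(r_3)\lesssim\epsilon+\mu(r_3)^{4/3}.$$

Since $\mu(r_3)$ is small, $\mu(r_3)\lesssim\epsilon$.

Now move the transition of $\vartheta$ into a compact part of $r_3<|z|<1$, and redefine $\Psi$ accordingly. Write $\Phi_*g'=e^{2f_*}g$ and $f^0=(1-\vartheta)f_*$. On the support of $\vartheta$ in $M$, Cauchy's estimates give $\xi,f_*=O(\epsilon)$ in $C^2$. Thus

$$\Psi^*g'=(1+O(\epsilon))\,e^{2f^0}g\ \text{ as quadratic forms},\qquad\Delta f^0\le C\big(1+e^{2f^0}\big). \tag{B.3}$$

The diameter is bounded by Lemma 1. So $e^{2f^0}g$ is $C\epsilon$-admissible, for a thinner collar and a larger $\kappa$.

## C Exercises

**Exercise 1 (Smoothing concentrated matter):** Show that the mollification $f=f^0_\epsilon$ satisfies Proposition 2.

**Solution:** Put $F=e^{f^0}-1$. Along geodesics of $g$, the boundary data give $\int F\,ds\ge-C\epsilon$. Along geodesics of $e^{2f^0}g$, Lemma 1 gives $\int F\,ds\le C\epsilon$. Santaló's formula turns these into

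$$\int F\,d\mathrm{vol}\ge-C\epsilon,\qquad\int F(1+F)\,d\mathrm{vol}\le C\epsilon .$$

Hence $\int F^2\lesssim\epsilon$. The maximum principle on $\{f^0<0\}$ gives $f^0\ge-C$, so also $\|f^0\|_{L^2}^2\lesssim\epsilon$.

By (B.3), the measure $\nu=C(1+e^{2f^0})-\Delta f^0$ is nonnegative. Its mass on $M_1$ is bounded, since $\int\Delta f^0=0$. Take $r=\epsilon^{1/6}$. Testing against a bump function gives

$$\nu(B_r)+\int_{B_r}|\Delta f^0|+|f^0_r|\lesssim r^2+\sqrt\epsilon/r\lesssim\epsilon^{1/3}.$$

The last part of (2.3) then gives $|f|\lesssim\epsilon^{1/3}\ell$.

Since $\nu$ has small mass on balls of radius $\epsilon$, Jensen's inequality gives

$$e^{4N_\epsilon*\nu}(z)\le1+2\int_{|z-\zeta|\le\epsilon}\Big(\frac{\epsilon}{|z-\zeta|}\Big)^{1/2}d\nu(\zeta). \tag{C.1}$$

By (2.3), $f^0\le f+N_\epsilon*\nu$. So (C.1) bounds the average of $e^{4f^0}$ over every ball of radius $\epsilon$. Mollifying (B.3) now gives $\Delta f\le C$. The averages of $|f^0|$ are bounded too, which gives the derivative bounds in (2.4). By (2.3) and Cauchy–Schwarz,

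$$f^0\ge f-C\,N_\epsilon*\big(1+e^{2f^0}\big)\ge f-C'\epsilon^2 .$$

Thus passing from $f$ to $f^0$ multiplies the length of any curve by at least $1-C\epsilon^2$. Integrating (C.1) along a $\Lambda$-regular curve shows that its length grows by at most $C\Lambda\epsilon$. Shortest paths of $e^{2f}g$ are $C$-regular, so distances change by $O(\epsilon)$. Together with (B.3), this proves Proposition 2. ∎

**Exercise 2 (The flat estimate in Lemma 6):** Let $\Gamma(s,p)$ be supported in $|s|+|p|\le2R^{13}$, with $|\Gamma|\le1$ and $|\partial_s\Gamma|\lesssim R$. Suppose that the average of $|\Gamma|$ over each ball of radius at least one is $\lesssim m$. Let $\Xi$ be smooth and supported in a fixed square, with $\|\nabla\Xi\|_{L^2}\le1$. Show that

$$\Big|\iint\Gamma\;|D_s|\partial_s\mathcal R\Xi\;ds\,dp\Big|\lesssim\sqrt{Rm}\,\log R+R^{-1}.$$

**Solution:** For fixed $p$, the function $\psi=\mathcal R\Xi(\cdot,p)$ is supported in $|s|\le P=C(1+|p|)$. Put $n(p)=\||D|^{3/2}\psi\|_{L^2}$. Since $\hat\psi(k)=\hat\Xi(-kp,k)$,

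$$\int P^2n(p)^2\,dp\lesssim\|\nabla\Xi\|_{L^2}^2\le1. \tag{C.2}$$

Split $\Gamma=\Gamma_1+\Gamma_2$ with a cutoff, so that $\Gamma_1$ lives on $|s|\le3P$ and $\Gamma_2$ on $|s|\ge2P$.

The contribution of $\Gamma_1$ to the $s$-integral is at most $n\,\||D|^{1/2}\Gamma_1\|_{L^2}$. We have

$$\||D|^{1/2}\Gamma_1\|_{L^2}^2\lesssim\iint\frac{|\Gamma_1(s+h)-\Gamma_1(s)|^2}{h^2}\,ds\,dh\lesssim PR^{-3}+R\log R\,\|\Gamma_1\|_{L^1}.$$

Here the Lipschitz bound is used on both factors for $|h|\le R^{-5}$, and on one factor for $R^{-5}\le|h|\le1$. For $|h|\ge1$ we use $|\Gamma_1|\le1$.

For $|s|\ge2P$,

$$\big||D|\partial_s\psi\big|\lesssim|s|^{-3}\|\psi\|_{L^1}\lesssim|s|^{-3}P^2n .$$

Since $|\Gamma_2|\le1$, the square of the contribution of $\Gamma_2$ is $\lesssim n^2P^2\int|\Gamma_2||s|^{-3}ds$.

The whole $s$-integral is therefore $\lesssim n\sqrt Q$, where

$$Q(p)=PR^{-3}+R\log R\int\frac{|\Gamma|\,ds}{(1+|s|/P)^3}.$$

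Each dyadic range of $P$ contributes $O(R^{-3}+Rm\log R)$ to $\int QP^{-2}dp$, and there are $O(\log R)$ such ranges. Cauchy–Schwarz and (C.2) finish the proof. ∎

## References

[1] S. Ryu and T. Takayanagi, *Holographic derivation of entanglement entropy from AdS/CFT*, Phys. Rev. Lett. 96 (2006) 181602.

[2] T. Faulkner, A. Lewkowycz and J. Maldacena, *Quantum corrections to holographic entanglement entropy*, JHEP 11 (2013) 074.

[3] B. Czech, L. Lamprou, S. McCandlish and J. Sully, *Integral geometry and holography*, arXiv:1505.05515.

[4] V. Balasubramanian, B. D. Chowdhury, B. Czech, J. de Boer and M. P. Heller, *Bulk curves from boundary data in holography*, Phys. Rev. D 89 (2014) 086004.

[5] R. Michel, *Sur la rigidité imposée par la longueur des géodésiques*, Invent. Math. 65 (1981) 71.

[6] M. Porrati and R. Rabadán, *Boundary rigidity and holography*, hep-th/0312039.

[7] L. Pestov and G. Uhlmann, *Two dimensional compact simple Riemannian manifolds are boundary distance rigid*, Ann. of Math. 161 (2005) 1093.

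[8] P. Stefanov, *Local and global lens rigidity and tensor tomography on Riemannian surfaces*, arXiv:2612.40316.

[9] P. Stefanov and G. Uhlmann, *Boundary rigidity and stability for generic simple metrics*, J. Amer. Math. Soc. 18 (2005) 975.

[10] S. Ivanov, *On Gromov–Hausdorff stability in a boundary rigidity problem*, arXiv:1005.1052.

[11] N. Jokela and A. Pönni, *Towards precision holography*, arXiv:2007.00010.

[12] R. G. Mukhometov, *The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry*, Dokl. Akad. Nauk SSSR 232 (1977) 32.

[13] C. Croke, *Rigidity and the distance between boundary points*, J. Differential Geom. 33 (1991) 445.

[14] C. Croke, N. Dairbekov and V. Sharafutdinov, *Local boundary rigidity of a compact Riemannian manifold with curvature bounded above*, Trans. Amer. Math. Soc. 352 (2000) 3937.

[15] J. Cheeger and D. Ebin, *Comparison Theorems in Riemannian Geometry*, North-Holland, 1975.

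[16] G. P. Paternain and H. Zhou, *Invariant distributions and the geodesic ray transform*, arXiv:1511.04547.

[17] L. Pestov and G. Uhlmann, *On characterization of the range and inversion formulas for the geodesic X-ray transform*, Int. Math. Res. Not. (2004), no. 80, 4331.

[18] F. Monard, *On reconstruction formulas for the ray transform acting on symmetric differentials on surfaces*, arXiv:1311.6167.

[19] F. H. Clarke, *On the inverse function theorem*, Pacific J. Math. 64 (1976) 97.
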